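# An elementary proof of the Milstein rate for SDEs with Hölder drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerencsér, Lampl and Ling proved that the Milstein scheme for a uniformly elliptic SDE with bounded $\alpha$-Hölder drift converges strongly at rate $(1+\alpha)/2-\varepsilon$. We give a short, self-contained proof that requires no information on the law of the scheme. The main step is one application of Itô's formula to the Riemann-sum error of an explicit Gaussian average. For $\alpha<1$ the proof also removes the $\varepsilon$, and so gives the optimal order exactly.

## 1. Introduction

Let $W$ be a $d_1$-dimensional Brownian motion, and let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times d_1}$. We assume throughout that $a=\sigma\sigma^\top$ satisfies
$$\lambda I\le a(x)\le\lambda^{-1}I\qquad(x\in\mathbb R^d)$$
for some $\lambda>0$. On the time interval $[0,1]$ consider
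$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0 .$$
Under the assumptions below this equation has a unique strong solution [11].

For $n\in\mathbb N$ put $\underline t=\lfloor nt\rfloor/n$ and $\Delta_t=W_t-W_{\underline t}$. The Milstein scheme is
$$dX^n_t=b(X^n_{\underline t})\,dt+\big(\sigma(X^n_{\underline t})+(\nabla\sigma\,\sigma)(X^n_{\underline t})\Delta_t\big)\,dW_t,\qquad X^n_0=x^n_0 .$$
Here, for a scalar-, vector- or matrix-valued function $g$, we write $(\nabla g\,\sigma)(x)v$ for the derivative of $g$ at $x$ in the direction $\sigma(x)v$.

For $\alpha\in(0,1]$, let $C^\alpha$ be the Banach space of bounded $\alpha$-Hölder functions on $\mathbb R^d$. Let $C^{k+\alpha}$ be the space of functions whose derivatives of orders $0,\dots,k$ lie in $C^\alpha$.

### Known results

The best previous result is the following.

**Theorem A** (Gerencsér, Lampl and Ling [8, Theorem 1.2]). *Let $\alpha\in(0,1]$ and $b\in C^\alpha$, and let $\sigma$ have bounded derivatives of orders $0,\dots,3$. For all $p\ge1$, $\varepsilon>0$ and $n\in\mathbb N$,*
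$$\Big\|\sup_{t\le1}|X_t-X_t^n|\Big\|_{L^p}\le N|x_0-x_0^n|+Nn^{-\frac{1+\alpha}2+\varepsilon},$$
*where $N$ depends only on $d,d_1,\alpha,\lambda,p,\varepsilon$ and the corresponding norms of $b$ and $\sigma$.*

For additive noise this rate is due to Butkovsky, Dareiotis and Gerencsér [2]; see [3] for Sobolev drifts.

Ellinger, Müller-Gronbach and Yaroslavtseva [4, Theorem 1] proved a lower bound. For each $\alpha\in(0,1)$ there is a scalar equation with $\sigma=1$ and $b\in C^\alpha$ such that every approximation of $X_1$ from the values of $W$ at $n$ fixed times has $L^1$ error at least $cn^{-(1+\alpha)/2}$. For scalar equations with additive noise whose drift has a bounded primitive, they also prove an upper bound of this order for a different scheme, applied after transforming the drift away.

To my knowledge, the proof in [8] is the only existing proof of Theorem A. It has three parts:

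1. Malliavin calculus gives estimates on the law of a truncated scheme.
2. Stochastic sewing, interpolation and Kolmogorov's criterion turn these into a quadrature estimate. Girsanov's theorem then restores the drift, and the truncation is removed.
3. Schauder theory provides a Zvonkin transformation, and a stochastic Gronwall lemma concludes.

### What is new

**Theorem 1.** *Let $\alpha\in(0,1)$, $b\in C^\alpha$ and $\sigma\in C^{2+\alpha}$. For all $p\ge1$ and $n\in\mathbb N$,*
$$\Big\|\sup_{t\le1}|X_t-X_t^n|\Big\|_{L^p}\le C|x_0-x_0^n|+Cn^{-\frac{1+\alpha}2},$$
*where $C$ depends only on $d,d_1,\alpha,\lambda,p,\|b\|_{C^\alpha}$ and $\|\sigma\|_{C^{2+\alpha}}$.*

Theorem 1 implies Theorem A in full. For $\alpha<1$ this is immediate. For $\alpha=1$, apply Theorem 1 with the Hölder exponent $\max(1-2\varepsilon,\frac12)$. By the lower bound of [4], the order in Theorem 1 cannot be improved.

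The main contribution is the proof. Its tools are Itô's formula, the Burkholder–Davis–Gundy (BDG) inequality, the ordinary Gronwall lemma, a geometric series, and differentiation of the Gaussian density. Parts 1 and 2 above are replaced by Lemma 3, which applies Itô's formula to an explicit function that jumps at the grid times. The Gaussian bounds used there (Lemma 1) also give the Zvonkin transformation in a few lines (Lemma 2), so no PDE theorem is needed.

Several ideas are borrowed.

- The change of variables is due to Zvonkin [12]; see [5] for Hölder drifts. Using it to reduce the error to a quadrature problem follows [9, 3, 8].
- Freezing the coefficients and correcting by a Neumann series is Levi's parametrix method [6, Chapter 1].
- Applying Itô's formula to a solution of a backward equation along a scheme is standard in weak error analysis [10].
- For Markov processes satisfying heat kernel bounds, $L^2$ quadrature estimates were obtained from time derivatives of the transition density in [7, 1].

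## 2. Notation and one-step estimates

We work under the assumptions of Theorem 1 and may assume $p\ge2$. Fix $n$ and write
$$Y=X^n,\qquad h=1/n,\qquad \eta=h^{(1+\alpha)/2},\qquad t_k=kh,\qquad \tau_t=\underline t+h-t\in(0,h].$$
Thus $\tau_t$ is the time remaining until the next grid point. Finite-dimensional norms are Euclidean, and $A:B=\sum_{i,j}A^{ij}B^{ij}$. Operators act componentwise on vector-valued functions. The generator of $X$ is $L=\frac12a:\nabla^2+b\cdot\nabla$.

Constants $C$ depend only on the parameters in Theorem 1. For a process $\xi$, the notation $\xi_t=O(\rho)$ means that $\sup_t\|\xi_t\|_{L^q}\le C_q\,\rho$ for every $q<\infty$. Put $\|\xi\|_*=\|\sup_{t\le1}|\xi_t|\|_{L^p}$. The Minkowski and BDG inequalities give
$$\Big\|\int_0^\cdot\xi_r\,dr\Big\|_*\le\int_0^1\|\xi_r\|_{L^p}\,dr,\qquad
\Big\|\int_0^\cdot\xi_r\,dW_r\Big\|_*\le C\Big(\int_0^1\|\xi_r\|_{L^p}^2\,dr\Big)^{1/2}.\tag{1}$$

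Write the scheme as $dY_t=b(Y_{\underline t})\,dt+S_t\,dW_t$. Since $\Delta_t=O(h^{1/2})$, BDG gives
$$Y_t-Y_{\underline t}=\sigma(Y_{\underline t})\Delta_t+O(h)=O(h^{1/2}).$$
Hence, by Taylor's formula, every $g$ with $\|g\|_{C^{1+\alpha}}\le C$ satisfies
$$g(Y_t)-g(Y_{\underline t})=(\nabla g\,\sigma)(Y_{\underline t})\Delta_t+O(\eta).\tag{2}$$

Define the defects
$$e^b_t=b(Y_{\underline t})-b(Y_t),\qquad e^a_t=S_tS_t^\top-a(Y_t).$$
Taking $g=\sigma$ in (2), and using that $\sigma$ and $b$ are bounded, we get
$$S_t-\sigma(Y_t)=O(\eta),\qquad S_t=O(1),\qquad e^a_t=O(\eta),\qquad |e^b_t|\le C.\tag{3}$$
For $\phi\in C^{1,2}$, Itô's formula reads
$$d\phi(t,Y_t)=\Big((\partial_t+L)\phi+\nabla\phi\,e^b_t+\tfrac12\nabla^2\phi:e^a_t\Big)dt+\nabla\phi\,S_t\,dW_t,\tag{4}$$
where the functions on the right are evaluated at $(t,Y_t)$.

## 3. A Gaussian average

For $f\in C^\alpha$ and $s\in(0,1]$ define
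$$G_sf(x)=\mathbb E f\big(x+\sigma(x)W_s\big),\qquad R_sf=(L-\partial_s)G_sf .$$
Clearly $\|G_sf\|_\infty\le\|f\|_\infty$, and $G_sf\to f$ uniformly as $s\downarrow0$. The next lemma says that the remainder $R_sf$ is no more singular than a first derivative of $G_sf$.

**Lemma 1.** *Let $\ell=1$ and let $D_s$ be $\nabla G_sf$ or $R_sf$; or let $\ell=2$ and let $D_s$ be $\nabla^2G_sf$ or $\partial_sG_sf$. Then for $s,\delta\in(0,1]$,*
$$\|D_s\|_\infty+s\|\partial_sD_s\|_\infty\le Cs^{(\alpha-\ell)/2}\|f\|_{C^\alpha},\tag{5}$$
$$\Big\|\int_0^\delta D_s\,ds\Big\|_{C^\alpha}\le C\delta^{1-\ell/2}\|f\|_{C^\alpha}.\tag{6}$$

*Proof.* Assume $\|f\|_{C^\alpha}=1$. Let $\gamma_A$ be the centred Gaussian density with covariance matrix $A$, and put
$$H(s,x,A)=\int\gamma_{sA}(z-x)f(z)\,dz,\qquad\text{so that}\qquad G_sf(x)=H(s,x,a(x)).$$

Apply a derivative $\partial_s^m\partial_x^\beta\partial_A^\nu$ of positive total order to $\gamma_{sA}(z-x)$. The result is $s^{-m-|\beta|/2}\gamma_{sA}(z-x)$ times a polynomial in $(z-x)/\sqrt s$ and the entries of $A^{-1}$. Its integral in $z$ is zero, because $\int\gamma_{sA}=1$. We may therefore replace $f(z)$ by $f(z)-f(x)$, which is bounded by $|z-x|^\alpha$. For $\lambda I\le A\le\lambda^{-1}I$ this gives
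$$|\partial_s^m\partial_x^\beta\partial_A^\nu H|\le C_{m,\beta,\nu}\,s^{(\alpha-|\beta|)/2-m}\qquad(m+|\beta|+|\nu|\ge1).\tag{7}$$

Denote $x$-derivatives of $H$ by subscripts and $A$-derivatives by primes, all evaluated at $(s,x,a(x))$. The heat equation and the chain rule give
$$\begin{aligned}
\partial_sG_sf&=\tfrac12\textstyle\sum_{i,j}a^{ij}H_{ij},\\
\partial_iG_sf&=H_i+H'[\partial_ia],\\
\partial_{ij}G_sf&=H_{ij}+H_i'[\partial_ja]+H_j'[\partial_ia]+H''[\partial_ia,\partial_ja]+H'[\partial_{ij}a].
\end{aligned}$$
In $R_sf$ the terms $H_{ij}$ cancel. So in all four cases, each component of $D_s(x)$ is a finite sum of terms $c(x)T_s(x)$ with
$$T_s(x)=(\partial_x^\beta\partial_A^\nu H)(s,x,a(x)),\qquad|\beta|\le\ell,\qquad 1\le|\beta|+|\nu|\le2 .$$
Here $c$ is a polynomial in the entries of $b,a,\nabla a,\nabla^2a$, so $\|c\|_{C^\alpha}\le C$. Now (5) follows from (7).

The bound (7) also gives $\|\nabla T_s\|_\infty\le Cs^{(\alpha-\ell-1)/2}$. Hence, with $\rho=|x-y|$,
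$$|D_s(x)-D_s(y)|\le Cs^{(\alpha-\ell)/2}\big(\rho^\alpha+\min(1,\rho/\sqrt s)\big).$$
To obtain (6), integrate this bound and (5) over $s\in(0,\delta)$, using $s^{(\alpha-\ell)/2}\le\delta^{1-\ell/2}s^{\alpha/2-1}$ and
$$\int_0^\infty s^{\alpha/2-1}\min(1,\rho/\sqrt s)\,ds=\Big(\frac2\alpha+\frac2{1-\alpha}\Big)\rho^\alpha .\qquad\square$$

**Lemma 2** (Zvonkin transformation). *There is a $C^2$ map $\Phi:\mathbb R^d\to\mathbb R^d$ such that*
$$|x-y|\le2|\Phi(x)-\Phi(y)|,\qquad\|\nabla\Phi\|_{C^{1+\alpha}}\le C,\qquad|L\Phi(x)-L\Phi(y)|\le C|x-y| .$$

*Proof.* By (6), the linear operator $Kg=\int_0^\delta R_sg\,ds$ on $C^\alpha$ has norm at most $C\sqrt\delta$, which is at most $\frac12$ for small $\delta$. Then $g=\sum_{j\ge0}K^jb$ satisfies $g-Kg=b$ and $\|g\|_{C^\alpha}\le2\|b\|_{C^\alpha}$. Set
$$u=\int_0^\delta G_sg\,ds,\qquad\Phi(x)=x+u(x).$$
By (5) we may differentiate twice under the integral. By (6), $\|\nabla u\|_{C^\alpha}\le C\sqrt\delta$ and $\|\nabla^2u\|_{C^\alpha}\le C$. Fix $\delta$, depending only on the parameters in Theorem 1, so small that also $\|\nabla u\|_\infty\le\frac12$. This gives the first two claims. Finally,
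$$L\Phi=b+\int_0^\delta(\partial_sG_sg+R_sg)\,ds=b+G_\delta g-g+Kg=G_\delta g,$$
which is Lipschitz by (5). $\square$

## 4. The quadrature estimate

**Lemma 3.** *For every $f\in C^\alpha$,*
$$\Big\|\int_0^\cdot\big(f(Y_r)-f(Y_{\underline r})\big)\,dr\Big\|_*\le C\eta\,\|f\|_{C^\alpha}.$$

*Proof.* Assume $\|f\|_{C^\alpha}=1$. For $t\in[0,1]$ and an integrable $C^1$ function $s\mapsto\psi_s$ on $(0,1]$, consider the Riemann-sum error
$$Q_t[\psi]=\int_0^{1-t}\psi_s\,ds-h\sum_{k:\ t<t_k\le1}\psi_{t_k-t}.$$
Define the deterministic functions
$$w(t,x)=Q_t[G_\cdot f(x)],\qquad v(t,x)=Q_t[R_\cdot f(x)].$$
By (5), spatial derivatives of $w$ up to order two can be taken inside $Q_t$.

*Step 1: $w$ and $v$ are small.* We have $Q_1=0$. For $t<1$ the nodes of the sum are $\tau_t,\tau_t+h,\dots,1-t$. Compare each summand except the first with the integral over the interval of length $h$ to the left of its node. This gives
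$$|Q_t[\psi]|\le\int_0^{\tau_t}|\psi_s|\,ds+h|\psi_{\tau_t}|+h\int_{\tau_t}^1|\partial_s\psi_s|\,ds .$$
For $\psi_s=G_sf(x)$ the right side is at most $Ch$, because $|G_sf|\le1$ and $|\partial_sG_sf|\le Cs^{\alpha/2-1}$. For $\psi_s=D_s(x)$ as in Lemma 1 it is at most $Ch\,\tau_t^{(\alpha-\ell)/2}$, by (5) and because $0<(\ell-\alpha)/2<1$.

Since $\int_0^1\tau_t^{-\theta}dt=h^{-\theta}/(1-\theta)$ for $\theta<1$, we conclude that
$$\|w\|_\infty\le Ch,\qquad
\int_0^1\big(\|\nabla w(t)\|_\infty^2+\|v(t)\|_\infty^2\big)dt\le C\eta^2,\qquad
\int_0^1\|\nabla^2w(t)\|_\infty\,dt\le Ch^{\alpha/2}.\tag{8}$$

*Step 2: the equation for $w$.* On each strip $[t_{k-1},t_k)\times\mathbb R^d$ the function $w$ is $C^{1,2}$. Differentiating its definition, and using $G_{1-t}f=f+\int_0^{1-t}\partial_sG_sf\,ds$, we find $\partial_tw=-f-Q_t[\partial_sG_\cdot f]$. Also $Lw=Q_t[LG_\cdot f]$. Therefore
$$(\partial_t+L)w=-f+v .$$
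As $t\uparrow t_k$, the summand $hG_{t_k-t}f$ tends uniformly to $hf$, and at $t=t_k$ it leaves the sum. So $w$ has the jumps
$$w(t_k,\cdot)-w(t_k-,\cdot)=hf .$$

*Step 3: Itô's formula.* Apply (4) to $w$ on each interval $[t_{k-1},t_k)$ and add the jumps. The integrals converge up to the right endpoints by (3) and (8). We obtain, for all $t\in[0,1]$,
$$\begin{aligned}
\int_0^tf(Y_r)\,dr-h\sum_{0<t_k\le t}f(Y_{t_k})
={}&w(0,Y_0)-w(t,Y_t)+\int_0^t\nabla w\,S_r\,dW_r\\
&+\int_0^t\Big(v+\nabla w\,e^b_r+\tfrac12\nabla^2w:e^a_r\Big)dr .
\end{aligned}$$
By (1), (3) and (8), every term on the right has $\|\cdot\|_*$-norm at most $C\eta$. Finally, $h\sum_{0<t_k\le t}f(Y_{t_k})$ differs from $\int_0^tf(Y_{\underline r})\,dr$ by at most $2h\le2\eta$. $\square$

## 5. Proof of Theorem 1

Take $\Phi$ from Lemma 2 and put $J=\nabla\Phi$. Itô's formula for $\Phi(X)$, and (4) for $\Phi(Y)$, give
$$\begin{aligned}
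\Phi(X_t)-\Phi(Y_t)={}&\Phi(x_0)-\Phi(x_0^n)+\int_0^t\big(L\Phi(X_r)-L\Phi(Y_r)\big)dr\\
&+\int_0^t\big((J\sigma)(X_r)-(J\sigma)(Y_r)\big)dW_r-Z_t,
\end{aligned}\tag{9}$$
where
$$Z_t=\int_0^tJ(Y_r)e^b_r\,dr+\frac12\int_0^t\nabla^2\Phi(Y_r):e^a_r\,dr+\int_0^tJ(Y_r)\big(S_r-\sigma(Y_r)\big)dW_r .$$

We claim that $\|Z\|_*\le C\eta$. For the last two integrals this follows from (1) and (3). For the first, put $f=Jb$, so that $\|f\|_{C^\alpha}\le C$. By (2) with $g=J$,
$$\begin{aligned}
J(Y_r)e^b_r&=f(Y_{\underline r})-f(Y_r)+\big(J(Y_r)-J(Y_{\underline r})\big)b(Y_{\underline r})\\
&=f(Y_{\underline r})-f(Y_r)+\Gamma(Y_{\underline r})\Delta_r+O(\eta),
\end{aligned}$$
where the bounded matrix function $\Gamma$ is defined by $\Gamma(x)z=[(\nabla J\,\sigma)(x)z]\,b(x)$.

Lemma 3 handles $f(Y_{\underline r})-f(Y_r)$, and (1) handles the $O(\eta)$ term. For the remaining term, note that the process $\tau_t\Gamma(Y_{\underline t})\Delta_t$ is continuous and vanishes at the grid points. Integration by parts on each grid interval therefore gives
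$$\int_0^t\Gamma(Y_{\underline r})\Delta_r\,dr=\int_0^t\tau_r\Gamma(Y_{\underline r})\,dW_r-\tau_t\Gamma(Y_{\underline t})\Delta_t .$$
Since $\tau\le h$ and $\|\Delta\|_*\le2\|W\|_*$, the right side has $\|\cdot\|_*$-norm at most $Ch\le C\eta$. This proves the claim.

Let $\varphi(t)=\mathbb E\sup_{r\le t}|X_r-Y_r|^p$. It is finite, because $b$ and $\sigma$ are bounded and $S_t=O(1)$. The functions $\Phi$, $L\Phi$ and $J\sigma$ are Lipschitz, and $|x-y|\le2|\Phi(x)-\Phi(y)|$. So (9), together with the BDG and Jensen inequalities, gives
$$\varphi(t)\le C|x_0-x_0^n|^p+C\eta^p+C\int_0^t\varphi(r)\,dr .$$
Gronwall's lemma yields $\varphi(1)^{1/p}\le C|x_0-x_0^n|+C\eta$. This proves Theorem 1, and with it Theorem A. $\square$
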